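\documentclass[a4paper,12pt]{amsart}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\znp}{\ZZ_N^{\star}}
\newcommand{\ze}{\zeta}
\newcommand{\be}{\beta}
\newcommand{\ssq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\Ch}{\mathcal{C}}
\numberwithin{equation}{section}

\title[Spectral subsets of cyclic groups of order $p^mq^n$]{A short proof that spectral subsets\\ of cyclic groups of order $p^mq^n$ tile}
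\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malikiosis proved that the spectral subsets of a cyclic group of order $p^mq^n$ are tiles, under restrictions on the exponents. Song and Wang, and independently Fan and Kiss, have recently removed the restrictions. We give a short, self-contained proof for all exponents. It needs only orthogonality of characters, Bessel's inequality and the irreducibility of cyclotomic polynomials, and it reads off a tiling complement directly from the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The unit cube has two familiar properties: square integrable functions on it expand into orthogonal series of exponentials, and its integer translates fill space without overlap. Both properties make sense for much more general sets.

\begin{defn}
Let $\Omega\ssq\RR^d$ be bounded and of positive measure. It is \emph{spectral} if $L^2(\Omega)$ has an orthogonal basis consisting of functions $e^{2\pi i\lambda\cdot x}$. It is a \emph{tile} if some family of its translates partitions $\RR^d$ up to a null set.
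\end{defn}

\begin{conj}[Fuglede \cite{Fuglede}]
Such a set is spectral if and only if it is a tile.
\end{conj}

The first counterexample is due to Tao \cite{Tao}. Both implications are now known to fail for $d\geq3$ \cite{FMM,KM} and, by a recent preprint, for $d=2$ \cite{Zhang}. On the line, the work of Dutkay and Lai \cite{DL} and of Fu and Song \cite{FS} reduces the conjecture to its analogue in the finite cyclic groups $\ZZ_N$.

Let $N=p^mq^n$. Tiles of $\ZZ_N$ are spectral, by results of Coven and Meyerowitz \cite{CM} and \L aba \cite{Laba}. The converse was proved for $n=1$ in \cite{MK} and for $n=2$ in \cite{KMSV}. The main theorem of Malikiosis \cite[Theorem 1.4]{Mal} gives it when $p<q$ and either $m\leq9$ or $n\leq6$, and also when $p^{m-2}<q^4$. All these cases are contained in the statement proved here.

\begin{thm}\label{mainthm}
Let $N=p^mq^n$, where $p,q$ are distinct primes and $m,n\geq0$. Then every spectral subset of $\ZZ_N$ tiles $\ZZ_N$.
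\end{thm}

In this generality the theorem is due to Song and Wang \cite{SW} and, independently, to Fan and Kiss \cite{FK}; the contribution of this paper is the proof. The arguments of \cite{Mal,SW,FK} all study a minimal counterexample. Song and Wang start from the structure theory developed for it in \cite{Mal}, which rests on the description of vanishing sums of roots of unity \cite{LL}, and add an analysis of the denominators of weighted character projections. Fan and Kiss prove more, namely that every set with a positive definite weak tiling complement is a tile. Their proof takes about twenty pages and uses the Coven--Meyerowitz characterization of tiles. We do not recover that stronger statement.

The proof below is direct. It uses no minimal counterexample, no structure theorem for vanishing sums, and no result about tiles. Its main step, Lemma \ref{key}, consists in evaluating one orthogonality relation at two suitable points.

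Several ingredients have predecessors. The idea of following how the residue classes of a spectral set split, and the words \emph{absorbed} and \emph{equidistributed}, come from \cite{Mal}. The orthogonality relation is a form of the identity $P^2=P$ for the projection onto part of an orthogonal basis; such projections are central in \cite{SW} and in the work of Tan and Zhang on square-free orders \cite{TZ}. The two points complete a rectangle whose other corners lie in the set, a device familiar from the cube rule of \cite{KMSV} and from the work of \L aba and Londner on tilings \cite{LabaLondner}. Lemma \ref{unique} plays the part of the common complement lemma \cite[Lemma 3.1]{FK}, which also relies on unique factorization. The complement we arrive at is of the standard form introduced in \cite{CM}.

Section \ref{prelim} collects the basic facts, and Section \ref{sketch} outlines the argument. Sections \ref{vanishing} and \ref{chains} contain its two steps, and Theorem \ref{mainthm} is deduced in Section \ref{final}.

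\section{Tiles, spectral subsets and mask polynomials}\label{prelim}

Put $\ze_N=e^{2\pi i/N}$. For $d\mid N$ and $A\ssq\ZZ_N$ we write
\[A_{u\bmod d}=A\cap(u+d\ZZ_N),\qquad d\znp=\set{x\in\ZZ_N:\gcd(x,N)=d}.\]
The sets $d\znp$ are the \emph{divisor classes}. For a prime $r$, let $v_r(x)$ be the exponent of $r$ in $\gcd(x,N)$.

\begin{defn}
A set $A\ssq\ZZ_N$ \emph{tiles} $\ZZ_N$ if, for some $T\ssq\ZZ_N$, addition is a bijection $A\times T\to\ZZ_N$. A nonempty set $A\ssq\ZZ_N$ is \emph{spectral}, with \emph{spectrum} $B\ssq\ZZ_N$, if $\abs{B}=\abs{A}$ and the matrix $\abs{A}^{-1/2}(\ze_N^{ab})_{a\in A,\,b\in B}$ is unitary.
\end{defn}

From now on, $A$ is spectral with spectrum $B$. Translating either set preserves this, and we assume that $0\in B$. For $d\mid N$ define
\[F_d(x)=\sum_{b\in B,\ db=0}\ze_N^{bx},\qquad \be(d)=F_d(0).\]
Thus $\be(d)$ counts the elements of $B$ whose order divides $d$, and $F_d(x)$ is the value of their mask polynomial $\sum X^b$ at $X=\ze_N^x$. Note that $\be(1)=1$ and $\be(N)=\abs{A}$, that $F_d(x)$ depends only on $x\bmod d$, and that $F_d(-x)=\ol{F_d(x)}$. The following facts are standard.

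\begin{lemma}\label{basic}
Let $d\mid M\mid N$ and $u,x,y\in\ZZ_N$.
\begin{enumerate}[{\bf(i)}]
\item\label{galois} The zero set of $F_d$ is a union of divisor classes.
\item\label{rows} If $a,a'\in A$ are distinct, then $F_N$ vanishes on the divisor class of $a-a'$.
\item\label{average} $F_d(x)=\frac{d}{N}\sum_{w\in d\ZZ_N}F_M(x+w)$.
\item\label{quadratic} $\sum_{a\in A}F_d(a-x)\ol{F_d(a-y)}=\abs{A}\,F_d(y-x)$.
\item\label{bessel} $\abs{A_{u\bmod d}}\,\be(d)\leq\abs{A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Roots of unity of equal order are conjugate over $\QQ$, which gives \ref{galois}. Part \ref{rows} follows from \ref{galois} and the orthogonality of rows. For \ref{average}, the mean of $\ze_N^{bw}$ over $w\in d\ZZ_N$ is $1$ if $db=0$, and $0$ otherwise. For \ref{quadratic}, expand both factors; by the orthogonality of columns, $\sum_{a\in A}\ze_N^{a(b-b')}$ is $\abs{A}$ if $b=b'$, and $0$ otherwise.

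For \ref{bessel}, let $C=A_{u\bmod d}$. Each of the $\be(d)$ columns with $db=0$ is constant on $C$, so its inner product with $\mathbf 1_C$ has modulus $\abs{C}/\sqrt{\abs{A}}$. Bessel's inequality gives $\be(d)\abs{C}^2/\abs{A}\leq\abs{C}$.
\end{proof}

\section{Sketch of the proof of Theorem \ref{mainthm}}\label{sketch}

For the rest of the paper, $N=p^mq^n$. Fix $a\in A$. The inequality $\abs{A_{a\bmod d}}\,\be(d)\leq\abs{A}$ is an equality at $d=1$. We show that one can climb from $d=1$ to $d=N$, one prime at a time, without losing equality. At a step $d\to rd$, the class $A_{a\bmod d}$ is either \emph{absorbed}, meaning that it lies in one class modulo $rd$, or \emph{equidistributed} among the $r$ such classes.

The route may depend on $a$. However, the $p$-adic and $q$-adic digits at which equidistribution occurs do not. The elements of $\ZZ_N$ in which these digits vanish form a tiling complement of $A$.

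\section{The absorption-equidistribution alternative}\label{vanishing}

\begin{lemma}\label{key}
Suppose that $pqd\mid N$ and that $A-A$ meets $d\znp$. Then $F_{pqd}$ vanishes on $d\ZZ_N\sm pd\ZZ_N$ or on $d\ZZ_N\sm qd\ZZ_N$.
\end{lemma}

\begin{proof}
Write $F=F_{pqd}$ and $d=p^iq^j$. We first observe that
\begin{equation}\label{inherit}
F(w)=0\quad\text{if } v_p(w)\leq i,\ v_q(w)\leq j,\text{ and the divisor class of $w$ meets }A-A.
\end{equation}
Indeed, such a $w$ is nonzero, so $F_N$ vanishes on its divisor class by Lemma \ref{basic}\ref{rows}. This class contains the coset $w+pqd\ZZ_N$, and $F(w)$ is the mean of $F_N$ over that coset by Lemma \ref{basic}\ref{average}. In particular, $F$ vanishes on $d\znp$.

Translate $A$ so that it contains $0$ and an element $z\in d\znp$. By the Chinese remainder theorem,
\[z=x+y,\qquad x\in p^iq^n\znp,\quad y\in p^mq^j\znp.\]
Since $y-x\in d\znp$, Lemma \ref{basic}\ref{quadratic} gives
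\begin{equation}\label{sum}
\sum_{a\in A}F(a-x)\ol{F(a-y)}=0.
\end{equation}
We claim that every nonzero term of this sum equals $\ol{F(x)}F(y)$.

Suppose that $v_q(a)<j$. Then $v_q$ takes this same value at $a$, $a-x$, $a-y$ and $a-z$. As $p^m\mid y$, it follows that $a-y$ lies in the divisor class of $a-0$, and $a-x$ in that of $a-z$. Both classes meet $A-A$. Since $v_p(y-x)=i$, at least one of $a-x$, $a-y$ has $v_p\leq i$, so the term vanishes by \eqref{inherit}. The case $v_p(a)<i$ is symmetric.

A nonzero term therefore has $d\mid a$. Then $a-x$ and $a-y$ lie in $d\ZZ_N\sm d\znp$, so each is divisible by $pd$ or by $qd$. Their difference is divisible by neither. As $qd\mid x$ and $pd\mid y$, there remain two possibilities:
\begin{itemize}
\item $qd\mid a-x$ and $pd\mid a-y$. Then $a\equiv0\bmod pqd$, and the term is $F(-x)\ol{F(-y)}$.
\item $pd\mid a-x$ and $qd\mid a-y$. Then $a\equiv x+y\bmod pqd$, and the term is $F(y)\ol{F(x)}$.
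\end{itemize}
Both values equal $\ol{F(x)}F(y)$, which proves the claim. The term $a=0$ has this value, so \eqref{sum} forces $F(x)=0$ or $F(y)=0$.

By symmetry, assume that $F(x)=0$, and let $w\in d\ZZ_N\sm pd\ZZ_N$, so that $v_p(w)=i$. If $v_q(w)=j$, then $w\in d\znp$ and $F(w)=0$. If $v_q(w)>j$, then $w$ is congruent modulo $pqd$ to an element of $p^iq^n\znp$, the divisor class of $x$, and $F(w)=0$ by Lemma \ref{basic}\ref{galois}.
\end{proof}

\begin{prop}\label{step}
Let $a\in A$, and let $d\neq N$ be a divisor of $N$. Then there is a prime $r\mid N/d$ such that
\[A_{a\bmod rd}=A_{a\bmod d}\qquad\text{or}\qquad\be(rd)=r\be(d).\]
\end{prop}

\begin{proof}
Suppose that the first equality fails for every prime $r\mid N/d$, and choose elements $a_r\in A_{a\bmod d}\sm A_{a\bmod rd}$. It suffices to find a prime $r$ and an integer $M$, with $rd\mid M\mid N$, such that $F_M$ vanishes on $d\ZZ_N\sm rd\ZZ_N$. For then, by Lemma \ref{basic}\ref{average},
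\[\be(rd)=\frac{rd}{N}\sum_{w\in rd\ZZ_N}F_M(w)=\frac{rd}{N}\sum_{w\in d\ZZ_N}F_M(w)=r\be(d).\]

If $N/d$ is a power of a prime $r$, then $d\ZZ_N\sm rd\ZZ_N$ is the divisor class of $a_r-a$, and $M=N$ works by Lemma \ref{basic}\ref{rows}.

Otherwise $pqd\mid N$. As in \cite[Lemma 5.4]{Mal}, one of $a_p-a$, $a_q-a$, $a_p-a_q$ lies in $d\znp$: if the first two do not, then $qd\mid a_p-a$ and $pd\mid a_q-a$, so the third is divisible by neither $pd$ nor $qd$. Hence $M=pqd$ works by Lemma \ref{key}.
\end{proof}

\section{Chains of divisors}\label{chains}

\begin{defn}
A \emph{chain} is a sequence $1=d_0,d_1,\dotsc,d_{m+n}=N$ in which every step has the form $d\to rd$ with $r\in\set{p,q}$. It is \emph{regular} if $\be(rd)/\be(d)\in\set{1,r}$ at every step. For a regular chain $\Ch$ and $r\in\set{p,q}$, put
\[I_r(\Ch)=\set{v_r(d): d\to rd\text{ is a step of $\Ch$ with }\be(rd)>\be(d)}.\]
\end{defn}

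Multiplying the ratios $\be(rd)/\be(d)$ along a regular chain, we obtain
\begin{equation}\label{size}
\abs{A}=p^{\abs{I_p(\Ch)}}q^{\abs{I_q(\Ch)}}.
\end{equation}

\begin{ex}
In $\ZZ_{12}$, the set $A=\set{0,3,6,9}$ has spectrum $B=\set{0,1,2,3}$. The values of $\be$ at $1,2,3,4,6,12$ are $1,1,1,2,2,4$. The only regular chain is $1,3,6,12$, and it has $I_2=\set{0,1}$ and $I_3=\varnothing$.
\end{ex}

\begin{lemma}\label{exist}
For every $a\in A$ there is a regular chain all of whose members $d$ satisfy
\begin{equation}\label{tight}
\abs{A_{a\bmod d}}\,\be(d)=\abs{A}.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{tight} holds for $d=1$. Suppose that it holds for some $d\neq N$, and take $r$ from Proposition \ref{step}.

If $A_{a\bmod rd}=A_{a\bmod d}$, then Lemma \ref{basic}\ref{bessel} gives $\be(rd)\leq\be(d)$, hence $\be(rd)=\be(d)$. If $\be(rd)=r\be(d)$, the same inequality shows that each of the $r$ classes modulo $rd$ into which $A_{a\bmod d}$ splits has at most $\abs{A_{a\bmod d}}/r$ elements, hence exactly that many.

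In both cases \eqref{tight} holds for $rd$, and $\be(rd)/\be(d)\in\set{1,r}$. Repeat until $N$ is reached.
\end{proof}

\begin{lemma}\label{unique}
The sets $I_p(\Ch)$ and $I_q(\Ch)$ are the same for all regular chains $\Ch$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $I_p$. Let $\Ch=(d_t)$ and $\Ch'=(d'_t)$ be regular, and let $d''_t$ be whichever of $d_t,d'_t$ has the larger $v_q$. The integer $v_q(d_t)-v_q(d'_t)$ changes by at most $1$ at each step, and it vanishes only when $d_t=d'_t$. Hence every step of $\Ch''=(d''_t)$ is a step of $\Ch$ or of $\Ch'$, and $\Ch''$ is a regular chain.

Let $i\in I_p(\Ch)$. Then $\be$ increases at a step $p^iq^j\to p^{i+1}q^j$ of $\Ch$, so $B$ has an element of order $p^{i+1}q^{\ell}$ with $\ell\leq j$. Since $v_p(d''_{i+j})\leq v_p(d_{i+j})=i$, the chain $\Ch''$ has a step $p^iq^{k}\to p^{i+1}q^{k}$ with $k\geq j$. The same element of $B$ makes $\be$ increase at this step, so $i\in I_p(\Ch'')$.

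Thus $I_p(\Ch)\ssq I_p(\Ch'')$. By \eqref{size} and unique factorization, these sets have the same size, so they are equal. Likewise $I_p(\Ch')=I_p(\Ch'')$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{final}

Regular chains exist by Lemma \ref{exist}. Let $I_p\ssq\set{0,\dotsc,m-1}$ and $I_q\ssq\set{0,\dotsc,n-1}$ be the sets common to all of them, given by Lemma \ref{unique}. Let $T$ consist of those $t\in\ZZ_N$ for which the base $p$ digits of $t\bmod p^m$ vanish at the places in $I_p$, and the base $q$ digits of $t\bmod q^n$ vanish at the places in $I_q$. By the Chinese remainder theorem and \eqref{size},
\[\abs{T}=p^{m-\abs{I_p}}q^{n-\abs{I_q}}=N/\abs{A}.\]
For $t,t'\in T$, the number $v_p(t-t')$ is the lowest place at which these base $p$ digits differ, or $m$ if there is none. Hence $v_p(t-t')\notin I_p$, and similarly $v_q(t-t')\notin I_q$.

Now let $a,a'\in A$ be distinct, and take the chain that Lemma \ref{exist} attaches to $a$. It has a step $d\to rd$ with $d\mid a-a'$ and $rd\nmid a-a'$. At this step the class $A_{a\bmod d}$ loses the element $a'$, so $\be(rd)>\be(d)$ by \eqref{tight}. Therefore $v_r(a-a')=v_r(d)\in I_r$, and $a-a'\notin T-T$.

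It follows that addition $A\times T\to\ZZ_N$ is injective. Since $\abs{A}\abs{T}=N$, it is a bijection, and $A$ tiles $\ZZ_N$. \qed

\end{document}
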